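\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{PA}{Problem (v.1)}
\newtheorem*{PB}{Problem (v.2)}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Esq}{E_{\mathrm{sq}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Squashed entanglement of antisymmetric states]
{On the squashed entanglement of antisymmetric states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{81P42, 94A17, 20C30}

\begin{abstract}
Christandl, Schuch and Winter showed that the antisymmetric state on
$\C^d\otimes\C^d$ has squashed entanglement at most $\ln(1+2/d)$ when
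$d$ is even. We prove that, for every $d$, each state supported on the
antisymmetric subspace has squashed entanglement at least $\ln(1+2/d)$.
This gives the exact value in every even dimension, and determines it
within $2/d^3$ in odd dimension. The proof sharpens strong
subadditivity by adding, to the usual trial operator, the sum of the
transpositions of a complete bipartite graph. It extends to any number
of fermions shared by any number of parties, and to rectangular Young
diagrams with more rows than columns.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $\rho$ be a state (a density matrix) of two finite-dimensional
quantum systems $A$ and $B$. An \textit{extension} of $\rho$ is a state
of a larger system $EAB$ whose marginal on $AB$ is $\rho$. Write $S(X)$
for the von Neumann entropy of the marginal on $X$, with natural
logarithms, and let $S(B|X):=S(XB)-S(X)$. By strong subadditivity
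\cite{LiRu}, the conditional mutual information
\[
  I(A:B|E):=S(B|E)-S(B|EA)
\]
is nonnegative. The \textit{squashed entanglement} of $\rho$ \cite{ChWi}
is
\begin{equation}\label{eq:esq}
  \Esq(\rho):=\tfrac12\inf I(A:B|E)\,,
\end{equation}
where the infimum runs over all extensions with $E$ of arbitrary finite
dimension. This measure of entanglement is additive and monogamous, and
it bounds the secret key that can be distilled from $\rho$. It is also
hard to evaluate: any single extension gives an upper bound, but a lower
bound has to control all of them, with no restriction on $\dim E$.

A standard test case is the \textit{antisymmetric state} $\omega_2$, the
normalized projection onto $\Lambda^2\C^d\subset\C^d\otimes\C^d$.
Christandl, Schuch and Winter \cite{CSW} took $E$ to consist of about
$d/2$ further fermions and found
\begin{equation}\label{eq:csw}
  \Esq(\omega_2)\le
  \begin{cases}
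    \ln\dfrac{d+2}{d} & \text{if $d$ is even,}\\[3mm]
    \dfrac12\ln\dfrac{d+3}{d-1} & \text{if $d$ is odd.}
  \end{cases}
\end{equation}
Since they also proved that the entanglement cost of $\omega_2$ is at
least $\ln(4/3)$, this state separates the cost from the distillable key
by an unbounded factor. Their work leaves the following question.

\begin{PA}
What is the value of $\Esq(\omega_2)$? Is \eqref{eq:csw} an equality?
\end{PA}

\noindent
The state $\omega_2$ is also the two-particle marginal of a Slater
determinant of $d$ fermions. Carlen, Lieb and Reuvers \cite{CLR} asked
how little entanglement the exclusion principle allows, with the
expectation that Slater determinants are extremal. Squashed entanglement
is one of the measures they consider, and for it the question reads:

\begin{PB}
What is the least squashed entanglement of a state supported on
$\Lambda^2\C^d$? Is it attained by $\omega_2$?
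\end{PB}

\noindent
The faithfulness theorem of Brand\~ao, Christandl and Yard \cite{BCY}
gives a lower bound of order $d^{-2}$. Li and Winter \cite{LiWi}
strengthened that theorem, and their inequality yields
\[
  \Esq(\omega_2)\ge\tfrac12\ln(1+1/d)\,.
\]
For large $d$ this is a quarter of \eqref{eq:csw}, and it is the best
bound for general $d$ that we know of. In small dimension, numerical
lower bounds can be obtained from the semidefinite programs of Fawzi and
Fawzi \cite{FaFa}.

We prove that every state supported on $\Lambda^2\C^d$ satisfies
\[
  \Esq(\rho)\ge\ln\frac{d+2}{d}
\]
(Corollary \ref{th:two}). This settles both versions of the problem for
all even $d$. For odd $d$ we do not obtain the exact value; the upper and
lower bounds then differ by less than $2/d^3$. The result is a special
case of Theorem \ref{th:main}, which treats $n$ fermions divided among
any number of parties. When two parties hold $k$ and $l$ fermions, it
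gives an exact formula whenever $d-k-l$ is even.

The main tool is an operator that also appears in Cesi's work \cite{Ces} on Aldous's spectral
gap conjecture. There, the sum of the transpositions along the edges of a
complete multipartite graph is written as a difference of central
elements, so that it acts as an explicit scalar on each
Littlewood--Richardson component. We use the same sum as a trial operator
in a variational formula for conditional entropy. It is a scalar on the
support of the state, and its partial traces are marginals of the state,
so its contribution can be computed whatever the extension is. The
variational formula, and its use in proving strong subadditivity, go back
to Kosaki \cite{Kos} and Petz \cite{Pet}; a formula of this kind also
underlies \cite{FaFa}. Our recursion \eqref{eq:chain} may be compared
with the classical entropy inequality used by Chao and Yu \cite{ChYu} to
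prove the Kruskal--Katona theorem in Lov\'asz's form.

Section \ref{sec:rep} collects the representation theory that we need.
In Section \ref{sec:res} we express conditional entropy through a
resolvent and state the results. Section \ref{sec:out} sketches the
argument for two particles, where the mechanism is easiest to see. The
theorems are proved in Section \ref{sec:pr}, apart from one inequality
for resolvents (Proposition \ref{th:key}), which occupies Section
\ref{sec:key}.

\bigskip
\section{Transpositions acting on tensors}\label{sec:rep}

\noindent
The facts quoted in this section can be found in \cite{FuHa}. We identify
a partition $\alpha$ of $n$ with its Young diagram, and write $\alpha'$
for the conjugate partition, $\alpha'_s=|\{i:\alpha_i\ge s\}|$. The
rectangle with $b$ rows of length $a$ is $(a^b)$.

The symmetric group $S_n$ acts on $(\C^d)^{\otimes n}$ by permuting the
factors, which we call \textit{particles}. By Schur--Weyl duality,
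\[
  (\C^d)^{\otimes n}=\bigoplus_{\alpha}\cH_\alpha\,,\qquad
  \cH_\alpha\cong V_\alpha\otimes[\alpha]\,,
\]
where $\alpha$ runs over the partitions of $n$ with at most $d$ rows, and
$V_\alpha$, $[\alpha]$ are irreducible representations of $U(d)$ and
$S_n$ respectively. In particular $\cH_{(1^n)}=\Lambda^n\C^d$. For
$n\le d$, we let $\omega_n$ be the normalized projection onto this space.
The marginal of $\omega_n$ on $s$ particles is $U(d)$-invariant and
supported on the irreducible space $\Lambda^s\C^d$. It is therefore
$\omega_s$, and its entropy is $\ln\binom ds$.

For a graph $\cG$ whose vertices are particles, let $W(\cG)$ be the sum
of the transpositions $(ij)$ over the edges of $\cG$. For the complete
graph this element is central, and it acts on $\cH_\alpha$ as the scalar
\[
  q_\alpha=\sum_{(i,j)\in\alpha}(j-i)
\]
(see \cite{DiSh}). Now let $n=m+1$, and let $K_{m,1}$ be the complete
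bipartite graph that joins the last particle to the first $m$. Then
\begin{equation}\label{eq:diff}
  W(K_{m,1})=W(K_n)-W(K_m)\,.
\end{equation}
The restriction of $[\alpha]$ to $S_m$ is the direct sum of the
$[\beta]$, with $\beta$ obtained from $\alpha$ by deleting one box. On
the component $[\beta]$, the operator \eqref{eq:diff} equals
$q_\alpha-q_\beta$. This is the simplest instance of the spectral formula
of \cite{Ces}. A rectangle has only one removable box, and this has the
following consequences.

\begin{proposition}\label{th:rect}
Let $\alpha=(a^b)$ with $n=ab\ge2$, and put $m=n-1$, $\gamma=b-a$. Let
$\rho$ be a state supported on $E\otimes\cH_\alpha$. Then
\begin{enumerate}[$(1)$]
\item $W(K_{m,1})\,\rho=-\gamma\rho$;
\item $W(K_m)\,\rho=-\frac12(m-1)\gamma\,\rho$;
\item the marginal of $\rho$ on $E$ and particle $i$, regarded as an
operator on $E\otimes\C^d$, does not depend on $i$.
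\end{enumerate}
\end{proposition}

\begin{proof}
The restriction of $[\alpha]$ to $S_m$ is the single irreducible
representation $[\beta]$, where $\beta$ is $\alpha$ without the box
$(b,a)$. We have $q_\alpha=-n\gamma/2$ and $q_\beta=q_\alpha+\gamma$,
which gives (1) and (2).

Let $P$ be the projection onto $\cH_\alpha$, let $H$ be an operator on
$\C^d$, and let $H_i$ denote $H$ acting on particle $i$. The operator
$PH_nP$ commutes with $S_m$. Since $S_m$ acts irreducibly on $[\alpha]$,
Schur's lemma shows that $PH_nP$ has the form $X\otimes1$ on
$V_\alpha\otimes[\alpha]$. Hence it commutes with all of $S_n$, and
conjugation by $(in)$ gives $PH_iP=PH_nP$. Thus
$\tr\rho(M\otimes H_i)=\tr\rho(M\otimes H_n)$ for every operator $M$ on
$E$, which is (3).
\end{proof}

\noindent
Note that if a state is supported on a subspace $\mathcal K$, then each
of its extensions is supported on $E\otimes\mathcal K$. Proposition
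\ref{th:rect} therefore applies to all extensions of a state on
$\cH_\alpha$.

\bigskip
\section{Conditional entropy and resolvents}\label{sec:res}

\noindent
Let $\rho$ be a state on $X\otimes B$, with $B=\C^d$, and let
$\tau:=\rho_X\otimes1_B$. The uniform average of $\rho$ over conjugation
by the $d^2$ Weyl unitaries of $B$ is $\tau/d$, and one of these
unitaries is the identity. Hence
\begin{equation}\label{eq:pinch}
  \rho\le d\,\tau\,.
\end{equation}
Choose orthonormal bases with $\rho u_j=p_ju_j$ and $\tau v_i=s_iv_i$.
The numbers $p_j|\langle u_j,v_i\rangle|^2$ form a probability
distribution on the pairs $(i,j)$. Let $\lambda$ be the random variable
$s_i/p_j$ under this distribution; it is positive by \eqref{eq:pinch}.
For $t>0$ we define $r_{B|X}(t)$ by
\begin{equation}\label{eq:r}
  \frac1{t+r_{B|X}(t)}:=\mathbb E\,\frac1{t+\lambda}\,.
\end{equation}
For an operator $Y$ on $X\otimes B$, we also set
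\begin{equation}\label{eq:Q}
  Q_t(Y):=t\,\tr(Y\rho Y^*)+\tr(Y^*\tau Y)\,.
\end{equation}

\begin{proposition}\label{th:res}
The function $r=r_{B|X}$ has the following properties.
\begin{enumerate}[$(1)$]
\item $\displaystyle S(B|X)=\int_0^\infty
  \Bigl[\frac1{1+t}-\frac1{t+r(t)}\Bigr]\,dt$.
\item $r$ is nondecreasing, and $1/d\le r(t)\le d$.
\item $t+r(t)=\min\{Q_t(Y):\tr(Y\rho)=1\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\mathbb E\ln\lambda=\tr\rho\ln\tau-\tr\rho\ln\rho=S(B|X)$.
Statement (1) follows from
$\ln\lambda=\int_0^\infty[(1+t)^{-1}-(t+\lambda)^{-1}]\,dt$.

Let $R(t)$ be the right side of \eqref{eq:r}. Then
$-R'(t)=\mathbb E(t+\lambda)^{-2}\ge R(t)^2$, so $r=1/R-t$ is
nondecreasing. By Jensen's inequality
$r(t)\le\mathbb E\lambda\le\tr\tau=d$. Taking the inverse of $\tau$ on
its support, \eqref{eq:pinch} gives $\rho^{1/2}\tau^{-1}\rho^{1/2}\le d$,
and so
\[
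  1/r(0^+)=\mathbb E\lambda^{-1}=\tr(\rho^2\tau^{-1})\le d\,.
\]
This proves (2).

Finally, with $Y_{ij}:=\langle v_i,Yu_j\rangle$,
\[
  \tr(Y\rho)=\sum_{i,j}p_j\langle u_j,v_i\rangle Y_{ij}\,,\qquad
  Q_t(Y)=\sum_{i,j}(tp_j+s_i)\,|Y_{ij}|^2\,.
\]
The Cauchy--Schwarz inequality gives $|\tr(Y\rho)|^2\le R(t)\,Q_t(Y)$.
Equality holds when $Y_{ij}$ is proportional to
$p_j\langle v_i,u_j\rangle/(tp_j+s_i)$ for $p_j>0$, and is zero for
$p_j=0$. This proves (3).
\end{proof}

We can now state the results. Let $\sigma=(\sigma_1,\dots,\sigma_p)$ be a
partition of $n$ with $p\ge2$, and divide $n$ particles among parties
$A_1,\dots,A_p$, giving $\sigma_i$ particles to $A_i$. The
\textit{multipartite squashed entanglement} \cite{AHS,YHH} is
\begin{equation}\label{eq:T}
  \Esq^\sigma(\rho):=\tfrac12\inf T\,,\qquad
  T:=\sum_{i=1}^pS(A_i|E)-S(A_1\cdots A_p|E)\,,
\end{equation}
the infimum being again over extensions. For $p=2$ this is
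\eqref{eq:esq}. Put
\[
  \theta(y):=\ln\Bigl(1+\frac1y\Bigr)+\ln\Bigl(1+\frac1{d-y}\Bigr)\,,
  \qquad
  w_s:=\sum_{i=1}^p\min(\sigma_i,s)-s\,.
\]
The weights $w_1,\dots,w_{n-1}$ are nonnegative, and $w_n=0$. For real
$x\in[0,d-n]$ let
\begin{equation}\label{eq:G}
  G_\sigma(x):=\sum_{s=1}^{n-1}w_s\,\theta(x+s)\,.
\end{equation}

\begin{theorem}\label{th:main}
Let $n\le d$. Every state $\rho$ supported on $\Lambda^n\C^d$ satisfies
\begin{equation}\label{eq:low}
  \Esq^\sigma(\rho)\ge\tfrac12\min_{x\in[0,d-n]}G_\sigma(x)\,.
\end{equation}
On the other hand,
\begin{equation}\label{eq:up}
  \Esq^\sigma(\omega_n)\le\tfrac12\min_{j\in\{0,1,\dots,d-n\}}
  G_\sigma(j)\,.
\end{equation}
\end{theorem}

\noindent
The upper bound comes from the extension of \cite{CSW}; the new part is
\eqref{eq:low}. For two parties the real minimizer is explicit.

\begin{corollary}\label{th:kl}
Let $k\le l$ and $k+l\le d$. Every state $\rho$ supported on
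$\Lambda^{k+l}\C^d$ satisfies
\[
  \Esq^{(l,k)}(\rho)\ge\sum_{i=1}^k\ln\frac{d-k+l+2i}{d-k-l+2i}\,.
\]
If $d-k-l$ is even, equality holds for $\rho=\omega_{k+l}$.
\end{corollary}

\begin{corollary}\label{th:two}
Every state supported on $\Lambda^2\C^d$ has squashed entanglement at
least $\ln(1+2/d)$. Moreover
\begin{align*}
  &\Esq(\omega_2)=\ln(1+2/d) &&\text{if $d$ is even,}\\
  &0\le\Esq(\omega_2)-\ln(1+2/d)<2/d^3 &&\text{if $d$ is odd.}
\end{align*}
\end{corollary}

\noindent
The method also applies to other symmetry types.

\begin{theorem}\label{th:tall}
Let $\alpha=(a^b)$ with $a<b\le d$, and put $m=ab-1$, $\gamma=b-a$. Every
state $\rho$ supported on $\cH_\alpha$ satisfies
\[
  \Esq^{(m,1)}(\rho)\ge\ln\frac{md+\gamma+m\gamma}{md+\gamma-m\gamma}\,.
\]
\end{theorem}

\bigskip
\section{Outline of the proof for two particles}\label{sec:out}

\noindent
Take an extension $\rho$ supported on $E\otimes\Lambda^2\C^d$, and let
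$r_1:=r_{B|E}$ and $r_2:=r_{B|EA}$. By Proposition \ref{th:res},
\begin{equation}\label{eq:I}
  I(A:B|E)=\int_0^\infty
  \Bigl[\frac1{t+r_2(t)}-\frac1{t+r_1(t)}\Bigr]\,dt\,.
\end{equation}
Let $Y$, acting on $EB$, be the minimizer that defines $r_1(t)$. Then
$Y\otimes1_A$ is admissible in the problem that defines $r_2(t)$, and it
gives $r_2\le r_1$. This is the known proof of strong subadditivity.

We improve on it by trying
\[
  Z=(1+v)\,Y\otimes1_A+v\,W\,,
\]
where $W=W(K_{1,1})$ exchanges $A$ and $B$. The three identities
\[
  W\rho=-\rho\,,\qquad
  \tr_A\bigl[W(\rho_{EA}\otimes1_B)\bigr]=\rho_{EB}\,,\qquad
  \tr\bigl[W^2(\rho_{EA}\otimes1_B)\bigr]=d
\]
determine $Q_t(Z)$ completely, and lead to
\[
  r_2\le(1+v)^2r_1+2v(1+v)+v^2d\qquad\text{for all real $v$.}
\]
With the best $v$, and in terms of $\nu_i:=1/(1+r_i)$, this becomes
\begin{equation}\label{eq:step}
  \nu_2(t)\ge\nu_1(t)+\frac1{d+1}\,.
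\end{equation}
In the extension of \cite{CSW}, where $E$ consists of $j$ fermions, one
has $\nu_i=(j+i)/(d+1)$ for all $t$, so \eqref{eq:step} is an equality.
Thus $\nu_i$ plays the part of a filling fraction, and \eqref{eq:step}
says that one more fermion raises it by at least $1/(d+1)$, no matter
what $E$ is.

If $\nu_1$ were a constant $y/(d+1)$, then \eqref{eq:I} and
\eqref{eq:step} would give
\[
  I(A:B|E)\ge\theta(y)\ge\theta(d/2)=2\ln(1+2/d)\,.
\]
In general $\nu_1$ depends on $t$, but it is nonincreasing. The lower
bound for the integrand of \eqref{eq:I} increases with $\nu_1$ when
$t<1$, and decreases with $\nu_1$ when $t>1$. We may therefore replace
$\nu_1(t)$ by the constant $\nu_1(1)$ (Lemma \ref{th:freeze}), and the
same bound follows.

\bigskip
\section{Proof of Theorems \ref{th:main} and \ref{th:tall}}
\label{sec:pr}

\noindent
The general form of \eqref{eq:step} is the following inequality, whose
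proof is deferred to Section \ref{sec:key}.

\begin{proposition}\label{th:key}
Let $\alpha=(a^b)$ with $a<b\le d$, and put $m=ab-1$, $\gamma=b-a$. Let
$\rho$ be a state supported on $E\otimes\cH_\alpha$, let $A$ be the first
$m$ particles, and let $B$ be the last one. Then, for all $t>0$,
\[
  \frac{m}{m+\gamma\,r_{B|EA}(t)}\ \ge\
  \frac{m}{m+\gamma\,r_{B|E}(t)}+\frac{m\gamma}{md+\gamma}\,.
\]
\end{proposition}

To integrate this inequality we introduce, for $t>0$ and $0<\nu<1$,
\[
  F_t(\nu):=\frac{\nu}{1+(t-1)\nu}\,.
\]
If $\nu=1/(1+r)$, then $F_t(\nu)=1/(t+r)$. Since
$F_t'(\nu)=(1+(t-1)\nu)^{-2}$, the function $F_t$ is increasing. It is
convex for $t\le1$ and concave for $t\ge1$.

\begin{lemma}\label{th:freeze}
Let $0<\eps<1$, and let $\nu:(0,\infty)\to(0,1-\eps)$ be nonincreasing.
Then
\[
  \int_0^\infty\bigl[F_t(\nu(t)+\eps)-F_t(\nu(t))\bigr]\,dt\ \ge\
  \ln\Bigl(1+\frac\eps{\nu(1)}\Bigr)
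  +\ln\Bigl(1+\frac\eps{1-\eps-\nu(1)}\Bigr)\,.
\]
\end{lemma}

\begin{proof}
Let $\nu_0:=\nu(1)$. For $t\le1$, the increment
$F_t(\,\cdot+\eps)-F_t(\cdot)$ is nondecreasing and $\nu(t)\ge\nu_0$. For
$t\ge1$, the increment is nonincreasing and $\nu(t)\le\nu_0$. In both
cases the integrand is at least
\[
  F_t(\nu_0+\eps)-F_t(\nu_0)=\frac1{t+r'}-\frac1{t+r}\,,\qquad
  r:=\frac{1-\nu_0}{\nu_0}\,,\quad
  r':=\frac{1-\nu_0-\eps}{\nu_0+\eps}\,.
\]
The integral of this expression is $\ln(r/r')$, which is the stated
bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Fix an extension of $\rho$. It is supported on
$E\otimes\Lambda^n\C^d$, so it is invariant under permutations of the
particles. Let $h_s$ be the conditional entropy of particle $s$ given $E$
and the particles $1,\dots,s-1$, and let $r_s(t)$ be the corresponding
function \eqref{eq:r}. By permutation invariance,
$S(A_i|E)=h_1+\cdots+h_{\sigma_i}$. Hence the quantity $T$ in
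\eqref{eq:T} equals
\begin{equation}\label{eq:Th}
  T=\sum_{s=1}^n\kappa_sh_s=\sum_{s=1}^{n-1}w_s(h_s-h_{s+1})\,,\qquad
  \kappa_s:=\sigma'_s-1\,.
\end{equation}
The second equality is a summation by parts, based on
$\kappa_1+\cdots+\kappa_s=w_s$ and $w_n=0$.

For the upper bound, take the extension $\omega_{n+j}$ of $\omega_n$, in
which $E$ consists of $j\le d-n$ particles. Then
\[
  h_s=\ln\binom d{j+s}-\ln\binom d{j+s-1}=\ln\frac{d+1-j-s}{j+s}\,,
\]
so $h_s-h_{s+1}=\theta(j+s)$ and $T=G_\sigma(j)$. This proves
\eqref{eq:up}.

We return to an arbitrary extension, and set
\[
  \delta:=\frac1{d+1}\,,\qquad \nu_s(t):=\frac1{1+r_s(t)}\,.
\]
By Proposition \ref{th:res}, each $\nu_s$ is nonincreasing, with values
in $[\delta,d\delta]$. Let $m\ge1$ and $s+m\le n$. We apply Proposition
\ref{th:key} to the particles $s,\dots,s+m$, with the particles
$1,\dots,s-1$ included in $E$. Here $\alpha=(1^{m+1})$ and $\gamma=m$. By
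permutation invariance the two functions in that proposition are
$r_{s+m}$ and $r_s$, and we get
\begin{equation}\label{eq:chain}
  \nu_{s+m}(t)\ge\nu_s(t)+m\delta\,.
\end{equation}

The coefficient $\kappa_s$ is nonnegative for $s\le\sigma_1$ and equals
$-1$ for $s>\sigma_1$. This suggests comparing every $\nu_s$ with
$\nu_{\sigma_1}$. Define the nonincreasing function $x(t)$ by
\[
  \nu_{\sigma_1}(t)=(x(t)+\sigma_1)\,\delta\,.
\]
From \eqref{eq:chain} we obtain
\begin{equation}\label{eq:pivot}
  \begin{aligned}
  \nu_s(t)&\le(x(t)+s)\,\delta &&\text{for $s\le\sigma_1$,}\\
  \nu_s(t)&\ge(x(t)+s)\,\delta &&\text{for $s\ge\sigma_1$.}
  \end{aligned}
\end{equation}
The cases $s=1$ and $s=n$, together with $\nu_1\ge\delta$ and
$\nu_n\le d\delta$, show that $0\le x(t)\le d-n$.

We now insert Proposition \ref{th:res}(1) into \eqref{eq:Th}. The terms
$1/(1+t)$ cancel, because $\sum_s\kappa_s=0$. Since $F_t$ is increasing,
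\eqref{eq:pivot} and the signs of the $\kappa_s$ give
\begin{align*}
  T&=-\int_0^\infty\sum_{s=1}^n\kappa_sF_t(\nu_s(t))\,dt
  \ \ge\ -\int_0^\infty\sum_{s=1}^n\kappa_s
       F_t\bigl((x(t)+s)\delta\bigr)\,dt\\
  &=\sum_{s=1}^{n-1}w_s\int_0^\infty
    \Bigl[F_t\bigl((x(t)+s+1)\delta\bigr)
         -F_t\bigl((x(t)+s)\delta\bigr)\Bigr]\,dt\,.
\end{align*}
For $1\le s\le n-1$, the function $(x(t)+s)\delta$ is nonincreasing, with
values in $[\delta,(d-1)\delta]\subset(0,1-\delta)$. Lemma
\ref{th:freeze} with $\eps=\delta$ shows that the $s$-th integral is at
least $\theta(x(1)+s)$. Since $w_s\ge0$, we conclude that
$T\ge G_\sigma(x(1))$, and \eqref{eq:low} follows.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{th:kl} and \ref{th:two}]
Let $\sigma=(l,k)$ and $n=k+l$. Then $w_s=\min(s,k,n-s)=w_{n-s}$. The
function $\theta$ is convex and satisfies $\theta(y)=\theta(d-y)$. Hence
$G_\sigma$ is convex and symmetric about $x_0:=(d-n)/2$, where it attains
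its minimum. At $x_0$ the two logarithms in $\theta$ contribute equally
to \eqref{eq:G}, so
\[
  \tfrac12G_\sigma(x_0)
  =\sum_{s=1}^{n-1}w_s\ln\frac{x_0+s+1}{x_0+s}
  =-\sum_{s=1}^n\kappa_s\ln(x_0+s)
  =\sum_{i=1}^k\ln\frac{x_0+l+i}{x_0+i}\,.
\]
This is the bound of Corollary \ref{th:kl}. When $d-n$ is even, $x_0$ is
an integer and \eqref{eq:up} gives equality for $\omega_n$.

The choice $k=l=1$ proves Corollary \ref{th:two}, except for the upper
estimate for odd $d$. In that case \eqref{eq:up} with $j=(d-3)/2$ is the
second line of \eqref{eq:csw}, and
\[
  \frac12\ln\frac{d+3}{d-1}-\ln\frac{d+2}d
  =\frac12\ln\Bigl(1+\frac4{d^3+3d^2-4}\Bigr)<\frac2{d^3}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tall}]
Fix an extension, and let $\eps:=m\gamma/(md+\gamma)$. For $u>0$ put
\[
  \nu(u):=\frac m{m+\gamma\,r_{B|E}(mu/\gamma)}\,,\qquad
  \tilde\nu(u):=\frac m{m+\gamma\,r_{B|EA}(mu/\gamma)}\,.
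\]
The function $\nu$ is positive and nonincreasing, and
$\nu+\eps\le\tilde\nu<1$ by Proposition \ref{th:key}. We use Proposition
\ref{th:res}(1), the substitution $t=mu/\gamma$, and Lemma
\ref{th:freeze}, to find
\begin{align*}
  I(A:B|E)&=\int_0^\infty\bigl[F_u(\tilde\nu(u))-F_u(\nu(u))\bigr]\,du\\
  &\ge\ln\Bigl(1+\frac\eps{\nu(1)}\Bigr)
  +\ln\Bigl(1+\frac\eps{1-\eps-\nu(1)}\Bigr)
  \ \ge\ 2\ln\frac{1+\eps}{1-\eps}\,.
\end{align*}
The last step uses the convexity of $y\mapsto\ln(1+\eps/y)$. Dividing by
$2$ gives the claim.
\end{proof}

\begin{remark}
Theorem \ref{th:tall} needs some restriction on the shape of $\alpha$,
since for a single row the space $\cH_\alpha$ contains product vectors.
For a single column, the theorem agrees with the case $k=1$ of Corollary
\ref{th:kl}. We do not claim that it is sharp for other rectangles.
\end{remark}

\begin{remark}
The only difference between \eqref{eq:low} and \eqref{eq:up} is that $x$
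is real while $j$ is an integer. For two particles and odd $d$, the
minimizer is $x=(d-2)/2$, which would correspond to a half-integer number
of fermions in $E$. Inequality \eqref{eq:chain} does not exclude this
value, and we leave open whether the second line of \eqref{eq:csw} is an
equality.
\end{remark}

\bigskip
\section{A complete bipartite trial operator}\label{sec:key}

\subsection{Two partial traces}
We keep the notation of Proposition \ref{th:key}, and write
\[
  W:=W(K_{m,1})=\sum_{i=1}^m(iB)\,,\qquad \tau:=\rho_{EA}\otimes1_B\,.
\]
Proposition \ref{th:rect}(1) describes the action of $W$ on $\rho$. We
also need to know how $W$ pairs with $\tau$, which is not supported on
$E\otimes\cH_\alpha$.

\begin{lemma}\label{th:traces}
We have
\[
  \tr_A(W\tau)=m\,\rho_{EB}\,,\qquad
  \tr(W\tau W)=md-(m-1)\gamma\,.
\]
\end{lemma}

\begin{proof}
For an operator $M$ on $\C^d$, the trace over particle $i$ of
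$(iB)(M_i\otimes1_B)$ is $M$ acting on $B$. Hence $\tr_A[(iB)\tau]$ is
the marginal of $\rho$ on $E$ and particle $i$, with that particle
renamed $B$. By Proposition \ref{th:rect}(3) this equals $\rho_{EB}$, and
summing over $i$ gives the first identity.

Next, $\tr_B[(iB)(jB)]$ equals $d$ if $i=j$, and $(ij)$ if $i\ne j$.
Therefore
\[
  \tr_BW^2=md+2\,W(K_m)\,,
\]
and the second identity follows from Proposition \ref{th:rect}(2).
\end{proof}

\subsection{Proof of Proposition \ref{th:key}}
Fix $t>0$, and abbreviate $r:=r_{B|E}(t)$ and $\tilde r:=r_{B|EA}(t)$. By
Proposition \ref{th:res}(3) there is an operator $Y$ on $E\otimes B$ such
that
\begin{equation}\label{eq:Y}
  \tr(Y\rho_{EB})=1\,,\qquad tN_1+N_2=t+r\,,
\end{equation}
where
\[
  N_1:=\tr(Y\rho_{EB}Y^*)\,,\qquad
  N_2:=\tr\bigl(Y^*(\rho_E\otimes1_B)Y\bigr)\,.
\]
We extend $Y$ by the identity on $A$. For real $v$, let
\[
  Z:=uY+vW\,,\qquad u:=1+\gamma v\,.
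\]
Since $W\rho=\rho W=-\gamma\rho$, the operator $Z$ acts on the support of
$\rho$ as $uY+1-u$. Hence $\tr(Z\rho)=1$, and
\begin{equation}\label{eq:n1}
  \tr(Z\rho Z^*)=u^2N_1+2u(1-u)+(1-u)^2=1+u^2(N_1-1)\,.
\end{equation}
Because $Y$ acts trivially on $A$, we have $\tr(Y^*\tau Y)=N_2$, and
Lemma \ref{th:traces} gives $\tr(W\tau Y)=m\tr(\rho_{EB}Y)=m$. Thus
\begin{equation}\label{eq:n2}
  \tr(Z^*\tau Z)=u^2N_2+2uvm+v^2\bigl(md-(m-1)\gamma\bigr)\,.
\end{equation}
We use $Z$ as a trial operator in Proposition \ref{th:res}(3), with
$X=EA$. By \eqref{eq:Y}, \eqref{eq:n1} and \eqref{eq:n2},
\[
  \tilde r\le u^2r+2uvm+v^2\bigl(md-(m-1)\gamma\bigr)\,.
\]
In terms of the positive numbers $z:=m+\gamma r$ and $L:=md+\gamma$, this
reads
\[
  \tilde r\le r+2vz+v^2(\gamma z+L)\,.
\]
Choosing $v=-z/(\gamma z+L)$ we obtain
\[
  0<m+\gamma\tilde r\le z-\frac{\gamma z^2}{\gamma z+L}
  =\frac{zL}{\gamma z+L}\,.
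\]
Taking reciprocals and multiplying by $m$ gives
\[
  \frac m{m+\gamma\tilde r}\ge\frac m{m+\gamma r}
  +\frac{m\gamma}{md+\gamma}\,,
\]
as claimed. \qed

\bigskip
\end{document}
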